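\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}

\title{Tan relations for thermal transport in the resonant Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum rules and high-frequency tails of the viscosities of a Fermi gas with contact interactions are known in closed form. For the thermal conductivity, the sum rule has been available only as a cutoff-dependent functional of dynamical Green's functions, and the amplitude of the tail was unknown. We obtain both for any scattering length, temperature and spin polarization of the normal gas. At unitarity the thermal sum rule is fixed by three moments of the momentum distribution. Away from unitarity it also contains the center-of-mass and internal energies of close pairs, with coefficients that we determine exactly. The tail measures the kinetic energy of these pairs, and we give its first two terms. The $1/\omega$ tail and the logarithmic divergence found in the self-consistent T-matrix approximation are absent in the exact theory. To second order in the fugacity we evaluate the sum rule explicitly and find that the thermal conductivity is a fixed combination of the shear and bulk viscosities at every nonzero frequency.
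\end{abstract}
\maketitle

\section{Introduction}

Transport coefficients of strongly correlated fluids can rarely be computed in a controlled way. Exact statements about their spectral functions are therefore valuable, because every approximation can be tested against them. The two-component Fermi gas near a Feshbach resonance offers many such statements. Its energy, pressure and large-momentum distribution are tied to one quantity, the contact $\cC$ \cite{tan,braaten}. The same quantity fixes the high-frequency tails of the shear and bulk viscosities $\eta(\omega)$ and $\zeta(\omega)$, and their sum rules are thermodynamic \cite{taylor,enss2011,hofmann2011,goldberger}.

Less is known about heat transport, although it is accessible in box traps \cite{baird,patel}. At high temperature the dc thermal conductivity follows from the Boltzmann equation \cite{braby}, which has been derived from the Kubo formula \cite{fujii}. In general, the integral of the dynamical conductivity $\kappa(\omega)$ is the expectation value of a nonthermodynamic operator, as Shastry pointed out \cite{shastry}. For the resonant gas the closest earlier work is that of Frank, Zwerger and Enss \cite{fze}. They wrote $\kappa T=\chi_{qq}\tau_\kappa$, with a sum rule $\chi_{qq}$ and a scattering time $\tau_\kappa$, and used Ward identities \cite{polyakov} to express $\chi_{qq}$ as a sum over momenta and Matsubara frequencies of the fermion and pair propagators. That expression depends on a momentum cutoff $\Lambda$. They evaluated it in the self-consistent T-matrix approximation, subtracted terms growing as $\Lambda$ and $\ln\Lambda$, and inferred tails $\omega^{-1/2}$ and $\omega^{-1}$ of $\kappa(\omega)$ without giving their amplitudes.

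In this work we determine the tail and reduce the sum rule to a static formula without a cutoff. In units $\hbar=m=k_B=1$ and for scattering length $a$, we find
\begin{equation}
\label{eq:tail}
T\kappa(\omega)=\frac{\cK}{54\pi\sqrt\omega}
+\frac{20\cL+\cK/a^2}{432\pi\,\omega^{3/2}}+O(\omega^{-s})
\end{equation}
with the three-body exponent $s=1.7727$, and
\begin{align}
\label{eq:sumrule}
\chi_{qq}&\equiv\frac2\pi\int_0^\infty d\omega
\Bigl[T\kappa(\omega)-\frac{\cK}{54\pi\sqrt\omega}\Bigr]\notag\\
&=\frac73M_2-\frac{w^2}{n}
+\frac1{4\pi a}\Bigl(\frac{53}{54}\cK+\frac83\cE\Bigr).
\end{align}
Here $n$ and $w$ are the number and enthalpy densities, and $M_2$ is the finite part of the second energy moment of the momentum distribution. The quantities $\cK$, $\cE$ and $\cL$ are moments of the distribution of close pairs. All are defined in Sec.~\ref{sec:response}.

Our method is the operator product expansion (OPE), as applied to other correlation functions in Refs.~\cite{braaten,son,hofmann2011,goldberger}. The derivation takes as input the existence of this expansion and the known scaling dimensions of few-body operators. It has the same status as the OPE derivations of the viscosity tails and is not a mathematical proof. The added difficulty in the thermal case is that the contact drops out, so the expansion must be carried three units higher in dimension.

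In Sec.~\ref{sec:sumrule} we classify the operators that can enter the sum rule and fix their coefficients from the two-body problem. Section~\ref{sec:tail} derives the tail. In Sec.~\ref{sec:results} we evaluate the results at unitarity, at high temperature and in the two limits of the crossover, and Sec.~\ref{sec:discussion} discusses the consequences for approximate theories. Appendix~\ref{app:ward} checks Eq.~\eqref{eq:sumrule} against the many-body Ward identities.

\section{Heat current response}
\label{sec:response}

We introduce the static quantities that appear in our results in part~\ref{sec:model}. In part~\ref{sec:linear} we express the sum rule through a correlation function that has a short-time expansion.

\subsection{Model and pair moments}
\label{sec:model}

We consider spin-$1/2$ fermions of equal mass in a homogeneous normal equilibrium state with fugacities $z_\uparrow$ and $z_\downarrow$. We write $y=1/a$, $\beta=1/T$, $\varepsilon_k=k^2/2$ and $\int_k=\int d^3k/(2\pi)^3$. When two opposite spins approach to a distance $r$, the wave function behaves as $(1/r-y)A+O(r)$. The pair field $\phi=\bar g\psi_\downarrow\psi_\uparrow$, with $\bar g$ the bare coupling, extracts the amplitude $4\pi A$ up to a sign. We define
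\begin{equation}
\label{eq:moments}
\begin{aligned}
\cC&=\langle\phi^\dagger\phi\rangle, &
\cK&=\langle\phi^\dagger(-\nabla^2)\phi\rangle,\\
\cE&=\langle\phi^\dagger\hat e\,\phi\rangle, &
\cL&=\langle\phi^\dagger(-\nabla^2)\hat e\,\phi\rangle,
\end{aligned}
\end{equation}
where $\hat e=i\partial_t+\nabla^2/4$ and time evolution is generated by the Hamiltonian without chemical potentials. In a two-body $s$-wave eigenstate with total momentum $\mathbf K$, relative energy $e$ and contact $c=16\pi^2|A|^2$, these four operators integrate to $c$, $K^2c$, $ec$ and $K^2ec$. Thus $\cK/4\cC$ is the mean center-of-mass kinetic energy of a close pair, and $\cE/\cC$ is its mean internal energy.

The momentum distribution $n_k$, summed over spin, falls off as $2\cC/k^4+2\cD/k^6$. Werner and Castin \cite{werner2012} showed that
\begin{equation}
\label{eq:wc}
\cD=2\cE+\frac{\cK}2,\qquad \cE=8\pi\frac{\partial u}{\partial r_e},
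\end{equation}
where $u$ is the energy density and $r_e$ the effective range, with the derivative taken at fixed density and entropy (see also Ref.~\cite{emmons}). We need the moments
\begin{align}
M_1&=\int_k\varepsilon_k\Bigl(n_k-\frac{2\cC}{k^4}\Bigr),\\
M_2&=\int_k\varepsilon_k^2\Bigl(n_k-\frac{2\cC}{k^4}-\frac{2\cD}{k^6}\Bigr).
\label{eq:M2}
\end{align}
Section~\ref{sec:operators} shows that $M_2$ converges. These finite parts are the coefficients of the even powers in the one-body density matrix,
\begin{multline}
\label{eq:obdm}
\int_k n_ke^{i\mathbf k\cdot\mathbf r}
=n-\frac{\cC r}{4\pi}-\frac{M_1r^2}{3}\\
+\frac{\cD r^3}{48\pi}+\frac{M_2r^4}{30}+o(r^4),
\end{multline}
so they are expectation values of local operators. Tan's energy and pressure relations \cite{tan} read $u=M_1+y\cC/4\pi$ and $P=2u/3+y\cC/12\pi$. They give
\begin{equation}
\label{eq:w}
w=u+P=\frac53M_1+\frac{y\cC}{2\pi}.
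\end{equation}

\subsection{Linear response}
\label{sec:linear}

Let $J_x$ be the total energy current and $G(\tau)=\langle J_x(\tau)J_x(0)\rangle/V$ its imaginary-time correlator. The total momentum is conserved. By Galilean invariance its static susceptibility is $n$, and its cross susceptibility with $J_x$ is $w$. Removing this component from $J_x$ leaves the heat current, whose spectral function defines $\kappa(\omega)$ \cite{forster,fze}. The spectral function of $J_x$ is therefore $T\kappa(\omega)+\pi(w^2/n)\delta(\omega)$.

The static susceptibility $\int_0^\beta G\,d\tau$ diverges for zero-range interactions. We work instead with
\begin{align}
\label{eq:Phi}
\Phi(\nu)&=\int_0^\beta d\tau\,(1-\cos\nu\tau)\,G(\tau)\notag\\
&=\frac{w^2}n+\frac2\pi\int_0^\infty d\omega\,T\kappa(\omega)\frac{\nu^2}{\omega^2+\nu^2},
\end{align}
where $\nu>0$ is a bosonic Matsubara frequency. By the continuity equation for the energy density $\mathcal H$,
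\begin{equation}
\Phi(\nu)=\nu^2\lim_{q\to0}q^{-2}\chi_{\mathcal{HH}}(q,i\nu).
\end{equation}
Thus $\Phi$ is a response function of local operators at frequency $\nu$, and the OPE applies when $\nu$ is large.

Suppose that $T\kappa=b/\sqrt\omega+O(\omega^{-3/2})$, as Sec.~\ref{sec:tail} will confirm. The pure power contributes $b\sqrt{2\nu}$ to Eq.~\eqref{eq:Phi}, and dominated convergence applies to the remainder. Hence
\begin{equation}
\label{eq:Phiasy}
\Phi(\nu)=b\sqrt{2\nu}+\frac{w^2}n+\chi_{qq}+o(1).
\end{equation}
The task is to find the constant term of $\Phi$ at large $\nu$.

\section{Thermal sum rule}
\label{sec:sumrule}

In part~\ref{sec:operators} we reduce the many-body problem to three unknown coefficients. We solve the two-body problem at finite temperature in part~\ref{sec:twobody} and read off the coefficients in part~\ref{sec:matching}.

\subsection{Operator content}
\label{sec:operators}

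We count momenta with dimension one and energies with dimension two, so that $\Phi$ has dimension seven. The OPE reads $\Phi=\sum_OW_O\langle O\rangle$, with coefficients that do not depend on the state. For an operator of dimension $\Delta$, the coefficient is $\nu^{(7-\Delta)/2}$ times a function of $y/\sqrt\nu$ that is finite at unitarity. Operators with $\Delta>7$ therefore do not affect Eq.~\eqref{eq:Phiasy}.

Only number-conserving rotational scalars that are not total derivatives have nonzero expectation values. Since $\mathcal H$ is invariant under spin rotations, only spin singlets occur in the expansion, even if the state is polarized. Each operator is a product of an $N$-body creation operator and an $N$-body annihilation operator, whose dimensions are given by the levels of the unitary gas in a harmonic trap \cite{nishidason}. This leaves the following list.

(i) For $N=1$, time derivatives can be removed with the equation of motion. The operators with $\Delta\le8$ are $n$, $M_1$ and $M_2$, with $\Delta=3,5,7$.

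(ii) For $N=2$, the field $\phi$ has dimension 2. Pairs with relative angular momentum $l\ge1$ do not interact and have dimension $3+l$. We find $\cC$ at $\Delta=4$, and $\cK$ and $\cE$ at $\Delta=6$. The only candidate at $\Delta=7$ is the product of $\phi^\dagger$ with the divergence of a $p$-wave pair. It is a spin triplet and is excluded. At $\Delta=8$ there are $\phi^\dagger\nabla^4\phi$, $\phi^\dagger\hat e^2\phi$, $\cL$ and the density of $p$-wave pairs. Interference between $s$ and $d$ waves starts at $\Delta=9$.

(iii) For $N=3$, the lowest annihilation operator has dimension $s+5/2$ with $s=1.7727$. The dimensions computed for $N\ge4$ are larger \cite{nishidason,blume,werner2024}. Operators with $N\ge3$ thus have $\Delta\ge2s+5=8.545$. The sum rule needs only the weaker statement $\Delta>7$.

Item (iii) deserves a comment. Naive counting would allow an operator $\phi^\dagger\psi^\dagger\psi\phi$ of dimension 7. It does not exist, because the Pauli principle makes $A$ vanish as $\rho^{s-1}$ when a third fermion approaches the pair to a distance $\rho$ \cite{werner2024}.

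The same list governs the tail of $n_k$, to which one-body operators do not contribute. In a two-body $s$-wave state, each spin has the distribution $c/[(\mathbf k-\mathbf K/2)^2-e]^2$ at large $k$. Its angular average is $c/k^4+(2e+K^2/2)c/k^6+O(k^{-8})$, with no odd powers and no explicit dependence on $y$. Three-body operators start at $k^{-2s-5}$. There is consequently no $k^{-7}$ term, and the integral \eqref{eq:M2} converges.

The one-body coefficients follow from the ideal gas. There $J_x$ is conserved and $G$ is constant. With $n_k$ regarded as a function of $\varepsilon_k$, an integration by parts gives
\begin{equation}
\Phi=\int_k k_x^2\varepsilon_k^2\Bigl(-\frac{\partial n_k}{\partial\varepsilon_k}\Bigr)=\frac73M_2
\end{equation}
for all $\nu$ and $T$. In any state, therefore,
\begin{equation}
\label{eq:ope}
\Phi=\frac73M_2+W_\cC\,\cC+W_\cK\,\cK+W_\cE\,\cE+o(1),
\end{equation}
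where the three unknown coefficients depend only on $\nu$ and $y$.

\subsection{Two-body problem}
\label{sec:twobody}

Two particles have the Hamiltonian $K^2/4+h$, with $h=p^2+U(r)$. For a central potential $U$ of finite range, the standard energy current \cite{irving,forster} becomes
\begin{equation}
\label{eq:J0}
J_i=\frac{K_i}2\Bigl(\frac{K^2}4+h\Bigr)+\frac{K_j}2\Pi_{ji},
\end{equation}
where $\Pi_{ij}=2p_ip_j-r_i\partial_jU$ is the stress tensor of the relative motion. The current vanishes for a pair at rest.

The trace of the stress is $2h-(2U+\mathbf r\cdot\nabla U)$. The bracket generates the rescaling $U(r)\to\ell^2U(\ell r)$, under which $y\to\ell y$. Tan's adiabatic relation $\partial h/\partial y=-\hat C/4\pi$, with $\hat C$ the contact operator, then gives $\Pi_{ii}=2h+y\hat C/4\pi$ in the zero-range limit. The traceless part of $r_i\partial_jU$ drops out in this limit, because it connects the $s$ wave only to the $d$ wave, which vanishes as $r^2$. We arrive at
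\begin{equation}
\label{eq:J}
J_i=\frac{K_i}2\Bigl(\frac{K^2}4+X\Bigr)+\frac{K_j}2S_{ji},
\end{equation}
with
\begin{equation}
X=\frac53h+\frac{y\hat C}{12\pi},\qquad
S_{ij}=2p_ip_j-\frac23\delta_{ij}p^2 .
\end{equation}

Interactions first contribute at order $z_\uparrow z_\downarrow$. In the rest of this section, all quantities denote this contribution in units of $2^{3/2}z_\uparrow z_\downarrow/\lambda_T^3$, where $\lambda_T=\sqrt{2\pi/T}$. The total momentum is Gaussian with variance $2T$ per component. For the relative motion, $\langle O\rangle$ denotes $\Tr(e^{-\beta h}O)$ minus its noninteracting value. The Beth-Uhlenbeck result \cite{beth} and the contact are
\begin{align}
Z&=\langle1\rangle=\tfrac12e^{\beta y^2}\bigl[1+\erf(y\sqrt\beta)\bigr],\\
c(\beta)&=\langle\hat C\rangle=4\pi T\partial_yZ=4\sqrt{\pi T}+8\pi yZ .
\label{eq:c}
\end{align}
Let $\theta=y\partial_y$. Since $Z$ depends only on $y\sqrt\beta$, $\theta$ acts on it as $2\beta\partial_\beta$, and
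\begin{equation}
\label{eq:traces}
\begin{aligned}
\langle h\rangle&=-\tfrac12T\theta Z, &
\langle h^2\rangle&=T^2\bigl(\tfrac14\theta^2-\tfrac12\theta\bigr)Z,\\
\frac{y\langle\hat C\rangle}{4\pi}&=T\theta Z, &
\frac{y\langle h\hat C\rangle}{4\pi}&=T^2\bigl(\theta-\tfrac12\theta^2\bigr)Z.
\end{aligned}
\end{equation}
In particular, $\langle X\rangle=-T\theta Z/2$.

We now insert Eq.~\eqref{eq:J} into $G$. The Gaussian averages of $K_x^2$, $K_x^2K^2$ and $K_x^2K^4$ are $2T$, $20T^2$ and $280T^3$. Rotational invariance removes the cross terms between $S_{ij}$ and the scalars. It also makes the correlator of $S_{xx}$ equal to $4/3$ times that of $S_{xy}$. Denoting the autocorrelators of $X$ and $S_{xy}$ by $G_X$ and $G_S$, we obtain
\begin{multline}
\label{eq:G}
G(\tau)=\frac{35}8T^3Z+\frac52T^2\langle X\rangle\\
+\frac T2\Bigl[G_X(\tau)+\frac{10}3G_S(\tau)\Bigr].
\end{multline}

Appendix~\ref{app:traces} shows that the contact correlator is integrable, with integral $16\pi^2T\partial_y^2Z$. Since $h$ is conserved, Eq.~\eqref{eq:traces} then gives
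\begin{align}
\int_0^\beta G_X\,d\tau
&=T\Bigl[\frac{25}9\Bigl(\frac{\theta^2}4-\frac\theta2\Bigr)
+\frac{10}9\Bigl(\theta-\frac{\theta^2}2\Bigr)\notag\\
&\qquad+\frac{\theta^2-\theta}9\Bigr]Z
=T\Bigl(\frac{\theta^2}4-\frac{7\theta}{18}\Bigr)Z .
\end{align}
The appendix also shows that
\begin{align}
G_S(\tau\to0)&=\frac{c}{30\pi^{3/2}\tau^{3/2}}+O(\tau^{-1/2}),\label{eq:GSshort}\\
\fp\int_0^\beta G_S\,d\tau&=-T\theta Z,\label{eq:GSfp}
\end{align}
where $\fp$ denotes Hadamard's finite part. The same singularity occurs at $\tau\to\beta$. Using $\int_0^\infty(1-\cos t)\,t^{-3/2}dt=\sqrt{2\pi}$ for both ends and the Riemann-Lebesgue lemma for the rest, we find
\begin{multline}
\label{eq:Phi2}
\Phi(\nu)=\frac{Tc}{9\pi}\sqrt{2\nu}\\
+T^2\Bigl(\frac{35}8-\frac{28}9\theta+\frac18\theta^2\Bigr)Z+o(1).
\end{multline}
The coefficient of $\theta$ is the sum of $-5/4$, $-7/36$ and $-5/3$, which come from $\langle X\rangle$, $G_X$ and $G_S$.

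\subsection{Matching}
\label{sec:matching}

It remains to evaluate the operators in Eq.~\eqref{eq:ope} in the same ensemble. The pair moments are $\cC=c$, $\cK=6Tc$ and $\cE=\langle h\hat C\rangle$, so that
\begin{equation}
\label{eq:KE}
\frac{y\cK}{4\pi}=6T^2\theta Z,\qquad
\frac{y\cE}{4\pi}=T^2\Bigl(\theta-\frac{\theta^2}2\Bigr)Z .
\end{equation}
Each particle has momentum $\mathbf K/2\pm\mathbf p$. The density matrix \eqref{eq:obdm} is therefore $2e^{-Tr^2/4}$ times the Fourier transform of the distribution of $\mathbf p$. The Gaussian factor does not mix even and odd powers of $r$, and the coefficient of $r^4$ gives
\begin{equation}
M_2=\frac12\Bigl[\frac{15}4T^2Z+5T\fp\langle p^2\rangle+\fp\langle p^4\rangle\Bigr].
\end{equation}
From Appendix~\ref{app:traces},
\begin{equation}
\label{eq:pmom}
\begin{aligned}
\fp\langle p^2\rangle&=\langle h\rangle-\frac{y\langle\hat C\rangle}{4\pi}=-\frac32T\theta Z,\\
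\fp\langle p^4\rangle&=\langle h^2\rangle-\frac{y\langle h\hat C\rangle}{2\pi}
=T^2\Bigl(\frac54\theta^2-\frac52\theta\Bigr)Z .
\end{aligned}
\end{equation}
Hence $M_2=T^2(15/8-5\theta+5\theta^2/8)Z$. Subtracting $7M_2/3$ from the constant in Eq.~\eqref{eq:Phi2} leaves
\begin{equation}
\label{eq:diff}
T^2\Bigl(\frac{77}9\theta-\frac43\theta^2\Bigr)Z
=\frac y{4\pi}\Bigl(\frac{53}{54}\cK+\frac83\cE\Bigr).
\end{equation}
The term without $\theta$ has canceled, as Eq.~\eqref{eq:ope} requires.

This identification is unique, because for $y\neq0$ the functions $c$, $Tc$ and $\partial_\beta c$ are linearly independent in $\beta$. A linear relation among them would force $c\propto\beta^\alpha e^{\gamma\beta}$. But Eq.~\eqref{eq:c} gives $c\propto\beta^{-1/2}(1+y\sqrt{\pi\beta}+\dots)$ at small $\beta$, which is not of that form. Matching at three suitable temperatures thus fixes each $W$ up to $o(1)$, and $y=0$ follows by continuity. Since the coefficients are the same in every state, the many-body result is
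\begin{multline}
\label{eq:Phifinal}
\Phi(\nu)=\frac{\cK}{54\pi}\sqrt{2\nu}+\frac73M_2\\
+\frac y{4\pi}\Bigl(\frac{53}{54}\cK+\frac83\cE\Bigr)+o(1).
\end{multline}
Comparison with Eq.~\eqref{eq:Phiasy} gives the sum rule \eqref{eq:sumrule}.

\section{High-frequency tail}
\label{sec:tail}

The spectral function $T\kappa$ has dimension five, so an operator of dimension $\Delta$ first contributes at order $\omega^{(5-\Delta)/2}$. Three-body operators enter at $\omega^{-s}$, and two-body operators with $\Delta\ge9$ at $\omega^{-2}$. One-body operators and the $p$-wave pair density do not contribute, because the current of free particles is conserved. All terms larger than $\omega^{-s}$ therefore come from the $s$-wave operators with $\Delta\le8$. We fix their coefficients with a two-body eigenstate labeled by $\mathbf K$, $e$ and $c$.

At large $\omega$ only absorption is possible, and Eq.~\eqref{eq:J} offers two channels. The operator $S_{xy}$ leads to a free $d$ wave with amplitude $2p_xp_y\cdot4\pi A/(p^2-e)$. Its spectral function is
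\begin{equation}
\label{eq:etae}
\eta_e=\frac\pi\omega\int_p\frac{4p^4c}{15\omega^2}\,\delta(p^2-e-\omega)
=\frac{c\,(\omega+e)^{5/2}}{15\pi\omega^3}.
\end{equation}
The operator $y\hat C/12\pi$ leads to another $s$ wave. The continuum carries the contact $\rho_C(e)=4\sqrt e/(e+y^2)$ per unit energy, so
\begin{equation}
\label{eq:zetae}
\zeta_e=\frac\pi\omega\Bigl(\frac y{12\pi}\Bigr)^2c\,\rho_C(\omega+e)
=\frac{y^2c\sqrt{\omega+e}}{36\pi\omega(\omega+e+y^2)} .
\end{equation}
At $e=0$ these are the known viscosity tails \cite{enss2011,hofmann2011,goldberger}. Averaging over the direction of $\mathbf K$ as in Eq.~\eqref{eq:G}, we obtain the spectral function of the energy current,
\begin{multline}
\label{eq:golden}
\frac{K^2}{12}\Bigl(\frac{10}3\eta_e+\zeta_e\Bigr)
=\frac{K^2c}{54\pi\sqrt\omega}\\
+\frac{(20e+y^2)K^2c}{432\pi\,\omega^{3/2}}+O(\omega^{-5/2}).
\end{multline}
Replacing $K^2c$ by $\cK$ and $K^2ec$ by $\cL$ gives Eq.~\eqref{eq:tail}. Its leading coefficient agrees with the one found in imaginary time in Eq.~\eqref{eq:Phifinal}, and the remainder has the form assumed in Eq.~\eqref{eq:Phiasy}.

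Both moments are finite in the many-body system. The center-of-mass distribution of close pairs decays as $K^{-2s-4}$ \cite{werner2024}, which is fast enough for moments up to $K^4$. Dimensional analysis alone would also permit terms $\cC\sqrt\omega$, $y\cC$, $\cE/\sqrt\omega$ and $y\cK/\omega$. Equation~\eqref{eq:golden} shows that all of them vanish. In particular, there is no $1/\omega$ tail at any scattering length.

\section{Results and transport ratios}
\label{sec:results}

At unitarity the last term of Eq.~\eqref{eq:sumrule} vanishes and $w=5M_1/3$. The sum rule becomes a functional of the momentum distribution alone,
\begin{equation}
\label{eq:unitary}
\chi_{qq}=\frac73M_2-\frac{25}9\frac{M_1^2}n .
\end{equation}
This is the ideal-gas formula with each moment replaced by its finite part, and it is the thermal counterpart of Tan's energy relation. For general $a$, Eq.~\eqref{eq:wc} gives $\cK=2\cD-32\pi\,\partial u/\partial r_e$. The sum rule and the leading tail are then fixed by $n_k$ and the effective-range derivative of the energy. Combining Eq.~\eqref{eq:tail} with $\eta\to\cC/15\pi\sqrt\omega$ yields the ratio
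\begin{equation}
\lim_{\omega\to\infty}\frac{T\kappa(\omega)}{\eta(\omega)}=\frac5{18}\frac{\cK}{\cC},
\end{equation}
which directly measures the kinetic energy of close pairs.

We turn to the balanced gas at small fugacity $z$. Its pressure is $P=2T(z+b_2z^2)/\lambda_T^3$ with $b_2=\sqrt2Z-2^{-5/2}$. To this order,
\begin{equation}
\frac{w^2}n=\frac{2T^2}{\lambda_T^3}\Bigl(\frac{25}4z-\frac52z^2\theta b_2\Bigr).
\end{equation}
The ideal-gas value of $7M_2/3$ is $(2T^2/\lambda_T^3)(35/4)(z-2^{-7/2}z^2)$. Adding the constant in Eq.~\eqref{eq:Phi2}, we find for every scattering length
\begin{equation}
\label{eq:virial}
\chi_{qq}=\frac{2T^2}{\lambda_T^3}\Bigl[\frac52z
+z^2\Bigl(\frac{35}8-\frac{11}{18}\theta+\frac{\theta^2}8\Bigr)b_2\Bigr]
\end{equation}
up to $O(z^3)$. At unitarity $\theta b_2=0$ and $b_2=3/(4\sqrt2)$, so
\begin{equation}
\label{eq:virialU}
\chi_{qq}=\frac52nT^2\Bigl[1-\frac{3z}{16\sqrt2}+O(z^2)\Bigr].
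\end{equation}
At fixed density and temperature, the first correction thus lowers the sum rule.

The full frequency dependence at this order follows from Eq.~\eqref{eq:G}. At $\omega\ne0$, the spectral functions of $G_S$ and $G_X$ are the shear and bulk viscosities, since $S_{xy}$ and $X$ differ from the shear stress and the pressure only by conserved operators. Therefore
\begin{equation}
\label{eq:relation}
\kappa(\omega)=\frac53\eta(\omega)+\frac12\zeta(\omega)+O(z^3),\qquad\omega\neq0 .
\end{equation}
This relation rests only on Eq.~\eqref{eq:J0} and holds for any central potential. It extends to all frequencies the Prandtl number $2/3$ of the lowest Chapman-Enskog approximation \cite{braby,fujii}. It does not apply in the dc limit, where the fugacity expansion must be resummed \cite{fujii}. The two viscosities are known at this order \cite{nishida2019,enss2019,hofmann2020}. At unitarity $\zeta=0$, and Appendix~\ref{app:traces} gives
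\begin{equation}
\label{eq:bessel}
\kappa(\omega)=\frac{\sqrt2z^2}{9\pi\lambda_T^3}\,\sinh v\,
\bigl[\mathrm K_3(v)+15\,\mathrm K_1(v)\bigr],
\end{equation}
with $v=\omega/2T$ and modified Bessel functions $\mathrm K_j$. For $\omega\gg T$ this reproduces both terms of Eq.~\eqref{eq:tail}, with $\cK=6T\cC$ and $\cL=T\cK/2$. For $zT\ll\omega\ll T$ it is the wing $\chi_{qq}/(T\tau_\kappa\omega^2)$ of a Drude peak with $\tau_\kappa T=45\pi/(32\sqrt2z)$, the Boltzmann time used in Ref.~\cite{fze}.

The weakly attractive gas provides a check at arbitrary degeneracy. Let $g=4\pi a\to0^-$ and $I=n_\downarrow u_\uparrow+n_\uparrow u_\downarrow$, where $n_\sigma$ and $u_\sigma$ are the number and kinetic energy densities of each spin. Then $\cK=2g^2I$ and $\cE=g^2I/2$. To first order in $g$, a particle carries the energy current $k_x(\varepsilon_k+gn_{-\sigma})$. The spectral weight at low frequency is therefore
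\begin{equation}
\frac73M_2+\frac{10}3gI=\frac73M_2+\frac1g\Bigl(\cK+\frac83\cE\Bigr).
\end{equation}
A second contribution of first order comes from Eq.~\eqref{eq:zetae} at $\omega\sim y^2$,
\begin{equation}
\frac2\pi\int_0^\infty\frac{y^2\cK\,d\omega}{432\pi\sqrt\omega\,(\omega+y^2)}=-\frac{\cK}{54g}.
\end{equation}
The sum agrees with Eq.~\eqref{eq:sumrule} and explains the factor $53/54$.

In the opposite limit, consider a dilute classical gas of dimers with density $n_d$ at $T\ll y^2$. Here $Z\simeq e^{\beta y^2}$, $n=2n_d$ and $w=n_d(5T/2-y^2)$. Equation~\eqref{eq:Phi2} gives
\begin{equation}
\label{eq:dimer}
\chi_{qq}=n_d\Bigl(\frac54T^2-\frac{29}9\frac{T}{a^2}\Bigr).
\end{equation}
The first term is the ideal-gas value for particles of mass 2. The second is negative because the subtracted tail extends below the dissociation threshold. The regularized sum rule thus has no definite sign and is in general not the weight of the transport peak.

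\section{Discussion}
\label{sec:discussion}

We have reduced the thermal sum rule of the resonant Fermi gas to static quantities and determined every term of the high-frequency tail that is larger than the three-body contribution. The only divergence of the frequency integral is the square root associated with $\cK/54\pi\sqrt\omega$.

Reference~\cite{fze} reported a pair distribution proportional to $n\cC/K^6$, a $k^{-7}$ term in $n_k$, and a $1/\omega$ tail with an associated $\ln\Lambda$ divergence. The exact three-body terms scale as $K^{-2s-4}$, $k^{-2s-5}$ and $\omega^{-s}$. All three reported exponents result from setting $s=1$, the value one obtains if the three-body operator factorizes into $n\cC$. They are therefore properties of the T-matrix approximation. The distinction matters because subtracting a logarithm requires a reference scale, on which the finite remainder depends. Equation~\eqref{eq:sumrule} contains no such scale.

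We have not evaluated the sum rule in the quantum critical regime. Whether the large enhancement found there in Ref.~\cite{fze} survives in the exact theory remains open. Equation~\eqref{eq:unitary} reduces this question to an accurate momentum distribution, which can be measured or obtained from diagrammatic Monte Carlo \cite{rossi}. A T-matrix distribution is not suitable, since its moment $M_2$ diverges. Equations~\eqref{eq:virial} and \eqref{eq:bessel} provide benchmarks for such calculations. Our results do not determine $\tau_\kappa$ in the degenerate gas, and Eq.~\eqref{eq:dimer} shows that identifying it with a collision time requires a separate argument.

\appendix

\section{Two-body traces}
\label{app:traces}

The interaction part of the resolvent $(h+\xi)^{-1}$ has the momentum-space kernel
\begin{equation}
\frac{t(\xi)}{(p^2+\xi)(p'^2+\xi)},\qquad t(\xi)=\frac{4\pi}{\sqrt\xi-y}.
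\end{equation}
We abbreviate $[f]=\int d\xi\,e^{\beta\xi}f(\xi)/2\pi i$. The contour passes to the right of all singularities and runs to infinity along two rays in the left half plane. Polynomials give zero, and a factor $-\xi$ inserts $h$ into a trace. The interaction part of the relative momentum distribution is $\rho_\beta(p)=[t/(p^2+\xi)^2]$. Its $p^{-4}$ tail is $c=[t]$, and the discontinuity of $t$ gives $\rho_C(e)$. Since $\sqrt\xi\,t=4\pi+yt$, we have $[\sqrt\xi\,t]=yc$.

The finite parts of $\int_p(p^2+\xi)^{-j}$ for $j=0,1,2,3$ are
\begin{equation}
0,\quad-\frac{\sqrt\xi}{4\pi},\quad\frac1{8\pi\sqrt\xi},\quad\frac1{32\pi\xi^{3/2}} .
\end{equation}
Writing $p^2=(p^2+\xi)-\xi$, we obtain $Z=[t/8\pi\sqrt\xi]$ and
\begin{align}
\fp\langle p^2\rangle&=\langle h\rangle-[\sqrt\xi\,t]/4\pi,\\
\fp\langle p^4\rangle&=\langle h^2\rangle+[\xi^{3/2}t]/2\pi .
\end{align}
With $[\xi^{3/2}t]=-y\langle h\hat C\rangle$, this is Eq.~\eqref{eq:pmom}.

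The contact operator has rank one, so its correlator is $c(\tau)c(\beta-\tau)$. This has integrable singularities of order $\tau^{-1/2}$. Its integral is a convolution and equals $[t^2]=4\pi\partial_yc=16\pi^2T\partial_y^2Z$.

The operator $S_{xy}$ connects the $s$ wave only to the freely propagating $d$ wave. Hence $G_S(\tau)=f(\tau)+f(\beta-\tau)$ with
\begin{equation}
f(\tau)=\frac4{15}\int_pp^4e^{-\tau p^2}\rho_{\beta-\tau}(p).
\end{equation}
Replacing $p^4\rho_{\beta-\tau}$ by $c(\beta)$ gives the singular term in Eq.~\eqref{eq:GSshort}, and the difference is absolutely integrable in $\tau$ and $\mathbf p$. For the singular term, the finite part is the same whether it is taken in $\tau$ or in $p$:
\begin{equation}
\fp\int_0^\beta\frac{d\tau}{(4\pi\tau)^{3/2}}
=\fp\int_p\frac{1-e^{-\beta p^2}}{p^2}=-\frac{\sqrt T}{4\pi^{3/2}} .
\end{equation}
We may therefore integrate over $\tau$ first, which adds one factor $(p^2+\xi)^{-1}$. Using $\fp\int_pp^4/(p^2+\xi)^3=-15\sqrt\xi/32\pi$, we find
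\begin{equation}
\fp\int_0^\beta G_S\,d\tau=\frac8{15}\Bigl[-\frac{15\sqrt\xi\,t}{32\pi}\Bigr]=-\frac{yc}{4\pi},
\end{equation}
which is Eq.~\eqref{eq:GSfp}.

Finally, we sum Eq.~\eqref{eq:etae} and the reverse transitions from $d$ to $s$ waves over the thermal ensemble. At unitarity $\rho_C=4/\sqrt e$, and
\begin{multline}
\eta(\omega)=\frac{2^{3/2}z^2}{\lambda_T^3}\,\frac{1-e^{-\beta\omega}}{15\pi\omega^3}\\
\times4\int_0^\infty de\,e^{-\beta e}\,\frac{(e+\omega)^3+e^3}{\sqrt{e(e+\omega)}} .
\end{multline}
The substitution $e=\omega(\cosh\vartheta-1)/2$ turns the numerator into $\omega^3(\cosh3\vartheta+15\cosh\vartheta)/16$ and $de/\sqrt{e(e+\omega)}$ into $d\vartheta$. Together with Eq.~\eqref{eq:relation}, this gives Eq.~\eqref{eq:bessel}.

\section{Comparison with the Ward identities}
\label{app:ward}

Here we recover the constant in Eq.~\eqref{eq:Phifinal} from the many-body expression of Ref.~\cite{fze}. This serves as a check, and we carry it out in dimensional regularization with $\bar g=g=4\pi a$.

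Equation (23) of Ref.~\cite{fze} writes the static susceptibility as the sum of a fermion term, a pair term and a local term. We insert the energy-current Ward identities from Appendix A of that paper and integrate by parts in momentum. The Matsubara sums then give equal-time averages. The fermion term is
\begin{equation}
\frac23M_2+\frac53\sum_\sigma\int_k\varepsilon_k
\bigl\langle c_{k\sigma}^\dagger[c_{k\sigma},H]\bigr\rangle .
\end{equation}
The pair term is $(\cE-\cK/12)/g$, and the local term is $2\cK/3g$.

The kinetic part of $H$ contributes $M_2$ to the sum over $\sigma$ and $k$. The interaction contributes the kinetic energy of two coincident fermions, which the equation of motion for $\psi_\downarrow\psi_\uparrow$ turns into $(\cE+\cK/4)/g$. The six-fermion term generated in this step vanishes by the Pauli principle, a cancellation that approximate propagators need not respect. The three terms add up to
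\begin{equation}
\label{eq:ward}
\frac73M_2+\frac1g\Bigl(\cK+\frac83\cE\Bigr).
\end{equation}

To obtain $\Phi$ we must subtract the response at frequency $i\nu$, which in this scheme contains a constant at large $\nu$. The scalar $X$ contains $U/3$ with $U=g\delta(\mathbf r)$, and in a state with contact $c$,
\begin{equation}
\langle U(h+\xi)^{-1}U\rangle=\frac cg+\frac{c\,t(\xi)}{g^2}.
\end{equation}
The first term, counted for both time orderings and weighted by $K^2/(12\cdot9)$, gives the constant $\cK/54g$. The shear channel produces only half-integer powers of $\nu$ and terms that vanish at large $\nu$. Subtracting $\cK/54g$ from Eq.~\eqref{eq:ward} reproduces the constant in Eq.~\eqref{eq:Phifinal}.

The final pair contribution printed as Eq.~(27) of Ref.~\cite{fze} corresponds to the pair term alone. Away from unitarity, the local term $2\cK/3g$ must be kept as well. Without it the weak-coupling limit of Sec.~\ref{sec:results} would not be recovered.

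\end{document}
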